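\documentclass[12pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem*{notation}{Notation}
\theoremstyle{plain}
\newtheorem{teo}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\haus}{\mathcal{H}^{n-1}}
\newcommand{\ceq}{\coloneqq}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dive}{div}

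\title{Zador's Theorem for local minimizers of the quantization error}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49Q22, 94A34, 52C22, 52A23}
\keywords{Optimal quantization, Zador's Theorem, local minimizers, Laguerre tessellations, high-dimensional convexity}

\begin{document}

\begin{abstract}
The quantization error is a non-convex function of the centers, and Zador's Theorem describes only its global minimum. We study its local minima, for densities bounded above and below on a convex body of $\R^n$. For quantization with equal weights we prove two results. First, in every dimension $n\geq2$, every local minimizer has an error of the optimal order $N^{-2/n}$, and all its cells have diameter $O(N^{-1/n})$. Second, for continuous densities and large $n$, the error of every local minimizer is within a factor $1+O(n^{-1/4}\sqrt{\log n})$ of the global minimum as $N\to+\infty$. For free weights the same upper bounds on the error hold with $1/N$ replaced by the largest mass of a cell. The proofs combine a translation estimate, which comes from the second variation, with an isoperimetric inequality for Laguerre tessellations.
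\end{abstract}

\maketitle

\section{Introduction}

To \emph{quantize} a probability measure $\mu$ on $\R^n$ is to replace it by a measure carried by $N$ points, at a small cost in the Wasserstein distance. We work with the quadratic cost. Given positive weights $m=(m_1,\dots,m_N)$ with sum $1$, the error of a configuration $Y=(y_1,\dots,y_N)\in(\R^n)^N$ is
\[
\cF_m(Y)\ceq W_2\Big(\mu,\sum_{i=1}^Nm_i\delta_{y_i}\Big)^2 .
\]
In \emph{uniform} (or \emph{empirical}) quantization all the weights equal $1/N$, and we then write $\cF_N$. In the classical problem the weights are free. Optimizing them gives
\[
\cE(Y)\ceq\int_{\R^n}\min_i|x-y_i|^2\,d\mu(x),\qquad V_{N,2}(\mu)\ceq\inf_{Y\in(\R^n)^N}\cE(Y).
\]
The behaviour of the last quantity for large $N$ is given by Zador's Theorem \cite{z82,bw82,gl00}.

\begin{teo}\label{teo_zador}
There is a constant $Q_2([0,1]^n)>0$ with the following property. If $\mu$ has a finite moment of some order larger than $2$, and $h$ is the density of its absolutely continuous part, then
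\[
\lim_{N\to+\infty}N^{\frac2n}V_{N,2}(\mu)=Q_2([0,1]^n)\,\|h\|_{L^{\frac n{n+2}}}.
\]
\end{teo}

Zador also showed, by comparison with balls and with random configurations, that $Q_2([0,1]^n)\sim n/(2\pi e)$ as $n\to+\infty$. Versions of Theorem \ref{teo_zador} are known on Riemannian manifolds \cite{g04,i16}, on metric measure spaces \cite{a25} and, by the work of Di Marco and Iacobelli, on Carnot groups \cite{dmi26}. For equal weights the density enters through $\int h^{1-2/n}$; see \cite{dss13,q24}.

The results on optimal quantizers concern global minimizers, which cannot be computed when $N$ is large. In practice one runs Lloyd's algorithm \cite{l82,dfg99} or a gradient descent, and under suitable assumptions these converge to a critical point \cite{pcp24}. Critical points can be very bad. For the uniform measure on the unit cube, $N$ equally spaced points on a line through the center, parallel to an edge, form a critical point of both $\cF_N$ and $\cE$, with error larger than $(n-1)/12$. This configuration is unstable for large $N$, so the relevant question is whether \emph{local minimizers} can be bad.

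Little seems to be known about this question. M\'erigot, Santambrogio and Sarrazin \cite{mss21} drew attention to the fact that descent methods for $\cF_N$ work well in spite of non-convexity. They proved that one Lloyd step, started from points at mutual distances at least of order $N^{-1/n}$, gives an error $O(N^{-1/n})$, whereas the optimal order is $N^{-2/n}$. Caglioti, Golse and Iacobelli studied the gradient flow in dimension one \cite{cgi15} and near the hexagonal lattice \cite{cgi18}, and Ayd{\i}n and Iacobelli proved the asymptotic local optimality of the body-centered cubic lattice \cite{ai26}. In dimension at least two, these last results describe a neighbourhood of one given configuration. We also recall that estimates for stable critical points in the plane were announced in lectures by M\'erigot, as joint work with Figalli and Santambrogio. We have not seen a written account, and we claim no priority for the planar case of Theorem \ref{teo_rate}.

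There are two obstacles. The proofs of Theorem \ref{teo_zador} compare a minimizer with competitors in which centers are moved from one region to another, and the proof that $Q_2([0,1]^n)\sim n/(2\pi e)$ compares it with a random configuration. Neither comparison is available for a local minimizer. Moreover, nothing is known a priori about the combinatorics of its cells.

From now on $n\geq2$, $\Omega\subset\R^n$ is a convex body, and $\mu=h\,dx$ is a probability measure on $\Omega$ with
\[
0<h_-\leq h\leq h_+<+\infty\quad\text{on }\Omega .
\]
We say that $Y$ is \emph{stable} for $\cF_m$ if, for every $i$ and every unit vector $u$,
\begin{equation}\label{eq_stable}
\liminf_{t\to0}\frac{\cF_m(y_1,\dots,y_i+tu,\dots,y_N)-\cF_m(Y)}{t^2}\geq0 .
\end{equation}
Every local minimizer is stable, and so is every critical point with non-negative Hessian. Our first main result shows that stable configurations have the optimal rate, even in the distance $W_\infty$.

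\begin{teo}\label{teo_rate}
There is a constant $C_0=C_0(n,\Omega,h_-,h_+)$ with the following property. For every $N$, every choice of weights $m$ and every $Y$ that is stable for $\cF_m$, each cell of the optimal transport from $\mu$ to $\sum_im_i\delta_{y_i}$ contains its center and has diameter at most $C_0(\max_im_i)^{1/n}$. In particular, every stable configuration for $\cF_N$ satisfies
\[
\cF_N(Y)\leq C_0^2\,N^{-\frac2n}.
\]
\end{teo}

Our second main result shows that in high dimension stable configurations also have an almost optimal constant.

\begin{teo}\label{teo_main}
There are absolute constants $n_0$ and $C$ such that the following holds for $n\geq n_0$, with
\[
\ve_n\ceq Cn^{-\frac14}\sqrt{\log n}.
\]
Let $h$ be continuous on $\Omega$ and, for every $N$, let $Y_N$ be stable for $\cF_N$. Then
\[
\frac n{2\pi e}\int_\Omega h^{1-\frac2n}\leq\liminf_{N\to+\infty}N^{\frac2n}\cF_N(Y_N)\leq\limsup_{N\to+\infty}N^{\frac2n}\cF_N(Y_N)\leq(1+\ve_n)\frac n{2\pi e}\int_\Omega h^{1-\frac2n}.
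\]
In particular,
\[
\limsup_{N\to+\infty}\frac{\cF_N(Y_N)}{\min\cF_N}\leq1+\ve_n .
\]
\end{teo}

Thus, in high dimension and at high resolution, uniform quantization has no bad local minima. The factor $1+\ve_n$ depends neither on $\Omega$ nor on $h$, and the hypothesis involves only infinitesimal moves of one point at a time.

The method also applies to free weights. By a local minimizer of $\cE$ we always mean one whose points are distinct and whose Voronoi cells have positive masses $m_i$. We put $\overline m(Y)\ceq\max_im_i$. Since $\cF_m\geq\cE$, with equality at $Y$, such a configuration is stable for $\cF_m$. Hence $\cE(Y)\leq C_0^2\,\overline m(Y)^{2/n}$ by Theorem \ref{teo_rate}.

\begin{teo}\label{teo_free}
Let $n\geq n_0$, let $h$ be continuous on $\Omega$, and let $Y_N$ be local minimizers of $\cE$ with $\overline m(Y_N)\to0$. Then
\[
\limsup_{N\to+\infty}\overline m(Y_N)^{-\frac2n}\cE(Y_N)\leq(1+\ve_n)\frac n{2\pi e}\int_\Omega h^{1-\frac2n}.
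\]
In particular, if $\mu$ is uniform on $[0,1]^n$ and $\overline m(Y_N)\leq\kappa/N$, then
\[
\limsup_{N\to+\infty}\frac{\cE(Y_N)}{V_{N,2}(\mu)}\leq(1+\ve_n)\kappa^{\frac2n}.
\]
\end{teo}

So, on a cube of high dimension, a local minimizer of $\cE$ can miss Zador's constant by a fixed factor only if one of its cells is heavier than the average by a factor exponential in $n$. We do not know whether this can happen. We do not expect the order of $\ve_n$ to be optimal, and we leave open the analogous questions in non-commutative Carnot groups.

Let us describe the proofs. Stability produces, for each cell, a function that is linear on that cell, is constant on each of the others, and has small jumps. Such a function changes little under translations, and a Sobolev-type argument then shows that the cell cannot be long. This gives Theorem \ref{teo_rate}. For the constant we introduce the \emph{conductance} $c$ of a cell: the sum, over its facets, of the area of the facet divided by the distance between the two adjacent centers, normalized by the volume. Stability and concentration of measure show that the mean squared error in a cell is at most about $n/c$. It remains to prove that $c\geq(1-o(1))2\pi e$ for most cells of unit volume. This is false for a single cell, since a Voronoi cell can be close to a ball, and then $c$ is close to $\pi e$. We recover the missing factor $2$ from the fact that the cells tile space (Theorem \ref{teo_iso}).

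Some of the ingredients are borrowed. The second variation of $\cF_m$ is computed, under additional regularity assumptions, in \cite{dgkl19}. The translation estimate adapts a classical argument from the theory of finite volume schemes \cite{egh00}. The softening of cells by Gibbs weights is standard in rate-distortion theory and in clustering \cite{r98}. We also use Stam's inequality \cite{s59} and Klartag's bound on the Poincar\'e constant of a convex body \cite{k23}.

The paper is organized as follows. Section \ref{sec_prelim} contains the notation and the first consequences of stability. In Section \ref{sec_iso} we prove the isoperimetric inequality. In Section \ref{sec_asym} we prove Theorem \ref{teo_rate}, and then Theorems \ref{teo_main} and \ref{teo_free}.

\section{Notation and preliminary results}\label{sec_prelim}

\begin{notation}
We write $|E|$ for the Lebesgue measure of $E$ and $B(p,\rho)$ for a closed Euclidean ball. The letter $C$ denotes a positive \emph{absolute} constant, which may change from line to line. Constants that may depend on the dimension or on other data are denoted by $C'$.
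\end{notation}

\begin{defi}
Let $y_1,\dots,y_N\in\R^n$ be distinct, let $b\in\R^N$, and put
\[
\ell_i(x)\ceq x\cdot y_i-b_i,\qquad\varphi\ceq\max_i\ell_i,\qquad L_i\ceq\{x\in\R^n:\varphi(x)=\ell_i(x)\}.
\]
If all the convex polyhedra $L_i$ have non-empty interior, we call them the \emph{cells} of a \emph{Laguerre tessellation} with \emph{centers} $y_i$. Two cells are \emph{neighbours} if $F_{jk}\ceq L_j\cap L_k$ has dimension $n-1$. In this case $F_{jk}$ is orthogonal to $y_k-y_j$. We also define:
\begin{itemize}
\item the map $T\ceq\nabla\varphi$, which equals $y_i$ on $\inte L_i$, and the functions
\[
\delta(x)\ceq|x-T(x)|,\qquad A(x,w)\ceq w\cdot\big(T(x+w)-T(x)\big)\geq0;
\]
\item the \emph{conductance} of a bounded cell $L_i$,
\[
c_i\ceq\frac1{|L_i|}\sum_{j\neq i}\frac{\haus(F_{ij})}{|y_i-y_j|};
\]
\item a \emph{test function} for $(i,u)$, where $u$ is a unit vector: this is a function $f$ that equals $f_i(x)\ceq x\cdot u$ on $\inte L_i$ and equals a constant $f_j$ on $\inte L_j$ for each $j\neq i$;
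\item the \emph{jump energy} of such a function in an open set $U$,
\[
\cJ_U(f)\ceq\sum_{j<k}\int_{F_{jk}\cap U}\frac{(f_j-f_k)^2}{|y_j-y_k|}\,d\haus .
\]
\end{itemize}
\end{defi}

We use Kantorovich duality in its semi-discrete form (see \cite{aha98,s15}):
\begin{equation}\label{eq_dual}
\cF_m(Y)=\int|x|^2d\mu+\sum_im_i|y_i|^2-2\min_{b\in\R^N}\Big(\int\max_i(x\cdot y_i-b_i)\,d\mu+\sum_im_ib_i\Big).
\end{equation}
If the $y_i$ are distinct, a minimizer $b$ defines a Laguerre tessellation such that the sets $V_i\ceq L_i\cap\Omega$ satisfy $\mu(V_i)=m_i$, and $\cF_m(Y)=\int\delta^2d\mu$. The $V_i$ are the cells in Theorem \ref{teo_rate}. If the $m_i$ are the masses of the Voronoi cells, we take $b_i=|y_i|^2/2$.

The next lemma collects known facts about convex bodies.

\begin{lem}\label{lem_convex}
Let $X$ be uniformly distributed on a convex body $V\subset\R^n$. Let $g$ be its mean, $\Sigma$ its covariance matrix and $\lambda$ the largest eigenvalue of $\Sigma$. Then:
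\begin{itemize}
\item[(i)] $\tr\Sigma\geq\frac n{2\pi e}|V|^{2/n}$;
\item[(ii)] $\diam V\leq2(n+1)\sqrt\lambda$, and $B(g,\omega/(n+1))\subset V$, where $\omega$ is the minimal width of $V$;
\item[(iii)] $(\E\,a(X)^2)^{1/2}\leq C\,\E|a(X)|$ for every affine function $a$;
\item[(iv)] if $V$ contains a ball of radius $r$, then $n|V|/\diam V\leq\haus(\partial V)\leq n|V|/r$;
\item[(v)] there is an absolute constant $C_1$ such that, for every $p\in\R^n$,
\[
\mathbb P\Big(|X-p|\leq\sqrt{\tr\Sigma}-C_1\sqrt\lambda\,(\log n)^{\frac32}\Big)\leq n^{-60}.
\]
\end{itemize}
\end{lem}
\begin{proof}
Item (i) holds because Gaussians maximize entropy at a given variance. The first part of (ii) follows from \cite[Theorem 4.1]{kls95}. The second is Minkowski's theorem that the centroid divides every width in a ratio at most $n$. Item (iii) is Borell's lemma; see \cite{bgvv14}. Item (iv) follows from the divergence theorem for the field $x-x_0$, with $x_0$ the center of the ball.

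For (v), Klartag's theorem \cite{k23} states that $X$ satisfies the Poincar\'e inequality $\operatorname{Var}G(X)\leq P\,\E|\nabla G(X)|^2$ with $P\ceq C\lambda\log n$. The function $G(x)\ceq|x-p|$ is $1$-Lipschitz and $\E\,G(X)^2\geq\tr\Sigma$, so $\E\,G(X)\geq\sqrt{\tr\Sigma}-\sqrt P$. By \cite{gm83}, the Poincar\'e inequality implies $\mathbb P(|G(X)-\E\,G(X)|\geq s\sqrt P)\leq Ce^{-s/C}$. It suffices to take for $s$ a large multiple of $\log n$.
\end{proof}

We now derive the first and second order consequences of stability.

\begin{lem}\label{lem_first}
If $Y$ is stable for $\cF_m$, then the $y_i$ are distinct and $y_i$ is the barycenter of $\mu$ on $V_i$. In particular $y_i\in V_i$.
\end{lem}
\begin{proof}
Let $\mu=\sum_i\mu_i$ be any decomposition into measures of masses $m_i$ such that $\cF_m(Y)=\sum_i\int|x-y_i|^2d\mu_i$. The numerator in \eqref{eq_stable} is at most $-2t\,u\cdot\int(x-y_i)\,d\mu_i+t^2m_i$. Hence $y_i$ is the barycenter of $\mu_i$. Suppose that $y_i=y_j$ for some $i\neq j$. Cutting $\mu_i+\mu_j$ by a hyperplane into parts of masses $m_i$ and $m_j$ gives another optimal decomposition, in which these two parts have different barycenters. This is a contradiction.
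\end{proof}

\begin{lem}\label{lem_second}
Let $Y$ be stable for $\cF_m$. For every $i$ and every unit vector $u$ there is a test function $f$ for $(i,u)$ such that
\begin{equation}\label{eq_second}
\big(\inf_Uh\big)\,\cJ_U(f)\leq m_i\qquad\text{for every open set }U\subset\Omega .
\end{equation}
If $Y$ is a local minimizer of $\cE$, then $f$ can be taken constant outside $L_i$.
\end{lem}
\begin{proof}
For $\psi=(\psi_j)_{j\neq i}$ put $f^\psi_i(x)\ceq(x-y_i)\cdot u$ and $f_j^\psi\ceq\psi_j$, and let $f^\psi$ be the function equal to $f_j^\psi$ on $\inte L_j$ for every $j$. Up to an additive constant, $f^\psi$ is a test function. For $t>0$ define
\[
\mathcal R_t(\psi)\ceq\frac1{t^2}\int\Big(\max_j(\ell_j+tf_j^\psi)-\varphi-tf^\psi\Big)d\mu .
\]
The integrand is non-negative and convex in $\psi$. Let $Y_t$ be the configuration in \eqref{eq_stable}. Up to a common additive constant, the families $(\ell_j+tf_j^\psi)_j$ are all the competitors in \eqref{eq_dual} for $Y_t$. By Lemma \ref{lem_first}, $\int f^\psi d\mu=\sum_{j\neq i}m_j\psi_j$. Therefore \eqref{eq_dual} gives
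\begin{equation}\label{eq_expansion}
\cF_m(Y_t)-\cF_m(Y)=t^2\big(m_i-2\min_\psi\mathcal R_t(\psi)\big).
\end{equation}

We claim that, if $t\to0$ and $\psi^t\to\psi$ along a sequence, then
\begin{equation}\label{eq_fatou}
\liminf2\mathcal R_t(\psi^t)\geq\big(\inf_Uh\big)\,\cJ_U(f^\psi)\qquad\text{for every open }U\subset\Omega.
\end{equation}
For each pair of neighbours choose a compact subset of the relative interior of $F_{jk}\cap U$. Thin right prisms over these sets, extending to both sides, are disjoint and lie in $U\cap(L_j\cup L_k)$. At a point of $L_j$ in such a prism, at distance $ts$ from the facet, the integrand is at least $t\,(f^{\psi^t}_k-f^{\psi^t}_j-s|y_j-y_k|)_+$. The symmetric bound holds in $L_k$. For $a\in\R$ and $v>0$ we have
\[
\int_0^{+\infty}\big((a-sv)_++(-a-sv)_+\big)\,ds=\frac{a^2}{2v}.
\]
Fatou's lemma and an exhaustion of the facets now give \eqref{eq_fatou}.

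Next, $\mathcal R_t(0)$ is bounded as $t\to0$. Indeed, its integrand is $O(t)$, and it vanishes unless $|\ell_j-\ell_k|=O(t)$ for some $j\neq k$. Let $\psi^t$ minimize $\mathcal R_t$, and suppose that $|\psi^t|\geq\Lambda$ along a sequence $t\to0$. By convexity, $\mathcal R_t(\Lambda\psi^t/|\psi^t|)\leq\mathcal R_t(0)$. By \eqref{eq_fatou} there is then a vector $\psi$ with $|\psi|=\Lambda$ and with $\cJ_{\inte\Omega}(f^\psi)$ bounded independently of $\Lambda$. This is impossible for large $\Lambda$, because any two cells are joined by a chain of facets that meet $\inte\Omega$. Hence $\psi^t$ converges to some $\psi$ along a sequence, and \eqref{eq_second} follows from \eqref{eq_stable}, \eqref{eq_expansion} and \eqref{eq_fatou}.

For a local minimizer of $\cE$ we have $b_j=|y_j|^2/2$. Expanding $|x-y_i-tu|^2$ gives
\[
0\leq\cE(Y_t)-\cE(Y)=t^2\big(m_i-2\mathcal R_t(\psi^t)\big),\qquad\psi^t\ceq(t/2,\dots,t/2),
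\]
for small $t$. We conclude by \eqref{eq_fatou} with $\psi=0$.
\end{proof}

\begin{lem}\label{lem_translation}
Let $f$ be a test function for $(i,u)$, let $U$ be open, bounded and convex, let $w\in\R^n$, and put $U_w\ceq U\cap(U-w)$.
\begin{itemize}
\item[(i)] For every measurable set $E\subset U_w$,
\[
\int_E|f(x+w)-f(x)|\,dx\leq|w||E|+\Big(\cJ_U(f)\int_EA(x,w)\,dx\Big)^{\frac12}.
\]
\item[(ii)] If $\delta\leq R$ a.e.\ on $U$, then $A(x,w)\leq|w|(|w|+2R)$ a.e.\ on $U_w$, and
\[
\int_{U_w}|f(x+w)-f(x)|^2dx\leq2|w|^2|L_i\cap U|+2|w|(|w|+2R)\,\cJ_U(f).
\]
\end{itemize}
\end{lem}
\begin{proof}
For a.e.\ $x\in U_w$ the segment $[x,x+w]$ meets the boundaries of the cells only by crossing facets transversally, at relative interior points. Hence
\[
f(x+w)-f(x)=(w\cdot u)\,\theta(x)+J(x),
\]
where $\theta(x)\in[0,1]$ is the fraction of the segment that lies in $L_i$, and $J(x)$ is the sum of the jumps of $f$ along it. By Fubini's theorem, $\int_{U_w}\theta\leq|L_i\cap U|$.

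When the segment passes from $L_j$ to $L_k$, the number $w\cdot(y_k-y_j)$ is positive, and the sum of these numbers is $A(x,w)$. By the Cauchy--Schwarz inequality,
\[
J(x)^2\leq A(x,w)\,\Gamma(x),\qquad\Gamma(x)\ceq\sum_{\text{crossings}}\frac{(f_k-f_j)^2}{w\cdot(y_k-y_j)}.
\]
The points $x$ whose segment crosses a given element $d\haus$ of $F_{jk}$ fill a volume at most $\frac{|w\cdot(y_k-y_j)|}{|y_k-y_j|}\,d\haus$. Therefore $\int_{U_w}\Gamma\leq\cJ_U(f)$. This gives (i) by the Cauchy--Schwarz inequality. It also gives (ii), since $|T(x+w)-T(x)|\leq|w|+2R$.
\end{proof}

\section{An isoperimetric inequality for Laguerre tessellations}\label{sec_iso}

In this section we fix an arbitrary Laguerre tessellation; stability plays no role. We put $D_i\ceq\varphi-\ell_i$. This function is convex and non-negative, and it vanishes exactly on $L_i$. If $L_i$ is bounded, then $D_i$ grows at least linearly at infinity. We first show that the conductance controls all the sublevel sets of $D_i$.

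\begin{lem}\label{lem_minkowski}
If $L_i$ is bounded and $\alpha>c_i$, then
\[
\int_{\R^n}e^{-\alpha D_i}\,dx\leq\frac\alpha{\alpha-c_i}\,|L_i| .
\]
\end{lem}
\begin{proof}
On the convex body $L_i^t\ceq\{D_i\leq t\}$ we have $\ell_j-\ell_i\leq t$. Hence, in the direction of the outer normal to a facet $F_{ij}$, the support function of $L_i^t$ exceeds that of $L_i$ by at most $t/|y_i-y_j|$. The mixed volume $V(L_i,\dots,L_i,L_i^t)$ is therefore at most $|L_i|(1+tc_i/n)$. By Minkowski's first inequality \cite{sch14} it is at least $|L_i|^{1-1/n}|L_i^t|^{1/n}$. Thus
\[
|L_i^t|\leq|L_i|(1+tc_i/n)^n\leq|L_i|e^{tc_i}.
\]
To conclude, write $\int e^{-\alpha D_i}dx=\alpha\int_0^{+\infty}e^{-\alpha t}|L_i^t|\,dt$.
\end{proof}

\begin{teo}\label{teo_iso}
Let $\alpha>0$, $0<\ve<1$ and $0<\eta\leq1/2$. Let $S$ be a non-empty set of indices such that, for every $i\in S$, the cell $L_i$ is bounded, $|L_i|\leq1$ and $c_i\leq(1-\ve)\alpha$. Define
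\[
Z\ceq\sum_{i\in S}e^{-\alpha D_i},\qquad\nu\ceq\frac{Z^\eta}{\int Z^\eta\,dx}.
\]
Then
\begin{equation}\label{eq_iso}
\frac n2\log\frac{2\pi e}\alpha\leq\frac{\eta\alpha}4\int\delta^2\nu\,dx+\frac2\ve\Big(\log\frac2\ve+\int\nu\log^+\frac1Z\,dx\Big).
\end{equation}
\end{teo}

In our application the right-hand side will be small compared with $n$, unless the cells of $S$ occupy a small fraction of space. This forces $\alpha\geq(1-o(1))2\pi e$.

\begin{proof}
For $i\in S$ define
\[
\pi_i\ceq\frac{e^{-\alpha D_i}}Z=\frac{e^{\alpha\ell_i}}{\sum_{j\in S}e^{\alpha\ell_j}},\qquad\overline y\ceq\sum_{i\in S}\pi_iy_i,\qquad p_i\ceq\pi_i\nu,\qquad P_i\ceq\int p_i\,dx.
\]
The functions $\pi_i$ and $\overline y$ are smooth, $\log\nu$ is Lipschitz, and $\nu$ decays exponentially. This justifies all the computations below. Let $(\iota,X)$ be a random element of $S\times\R^n$ with density $p_i(x)$. The conditional entropy and the conditional Fisher information of $X$ given $\iota$ are
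\[
H\ceq-\sum_{i\in S}\int p_i\log\frac{p_i}{P_i}\,dx,\qquad\cI\ceq\sum_{i\in S}\int p_i|\nabla\log p_i|^2dx.
\]
We bound $H$ from below and from above.

\emph{Lower bound.} Stam's inequality \cite{s59,dct91} states that a probability density on $\R^n$ with Fisher information $\cI_0$ has entropy at least $\frac n2\log(2\pi en/\cI_0)$. We apply it to each $p_i/P_i$, use $\log s\leq s-1$ with $s=\cI_0/(n\alpha)$, and average. This gives
\begin{equation}\label{eq_stam}
H\geq\frac n2\log\frac{2\pi e}\alpha-\frac{\cI-n\alpha}{2\alpha}.
\end{equation}
Direct differentiation gives
\[
\nabla\log\pi_i=\alpha(y_i-\overline y),\qquad\nabla\log\nu=\eta\alpha(\overline y-T),\qquad\dive\overline y=\alpha\sum_{i\in S}\pi_i|y_i-\overline y|^2 .
\]
Since $\sum_i\pi_i(y_i-\overline y)=0$, the mixed term in $\cI$ vanishes. Writing $\dive\overline y=n+\dive(\overline y-x)$ and integrating by parts, we find
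\begin{align*}
\cI&=\alpha\int\nu\dive\overline y\,dx+\eta^2\alpha^2\int\nu\,|\overline y-T|^2dx\\
&=n\alpha-\eta\alpha^2\int\nu\,\Big((1-\eta)|\overline y-T|^2+(\overline y-T)\cdot(T-x)\Big)dx\\
&\leq n\alpha+\frac{\eta\alpha^2}{4(1-\eta)}\int\delta^2\nu\,dx .
\end{align*}
As $\eta\leq1/2$, \eqref{eq_stam} becomes
\begin{equation}\label{eq_lowerH}
H\geq\frac n2\log\frac{2\pi e}\alpha-\frac{\eta\alpha}4\int\delta^2\nu\,dx .
\end{equation}

\emph{Upper bound.} Put
\[
H'\ceq H-\E\log|L_\iota|,\qquad\Delta\ceq\alpha\,\E D_\iota(X),\qquad\Lambda\ceq\int\nu\log^+\frac1Z\,dx .
\]
We have $H\leq H'$, because $|L_i|\leq1$. By Lemma \ref{lem_minkowski}, $\int e^{-(1-\ve/2)\alpha D_i}dx\leq2|L_i|/\ve$. The relative entropy of $p_i/P_i$ with respect to the density proportional to $e^{-(1-\ve/2)\alpha D_i}$ is non-negative. Averaging over $i$, we get
\begin{equation}\label{eq_gibbs}
H'\leq\log\frac2\ve+\Big(1-\frac\ve2\Big)\Delta .
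\end{equation}
On the other hand, let $\Theta\ceq\int Z^\eta dx$. Then $-\log p_i=\alpha D_i+(1-\eta)\log Z+\log\Theta$, so
\[
H'=\Delta+(1-\eta)\int\nu\log Z\,dx+\sum_{i\in S}P_i\log\frac{P_i\Theta}{|L_i|}.
\]
Since $Z\geq1$ on the cells of $S$, we have $\Theta\geq\sum_{i\in S}|L_i|$. Hence the last sum is non-negative by Jensen's inequality, and $\Delta\leq H'+\Lambda$. Inserting this in \eqref{eq_gibbs} gives
\[
H\leq H'\leq\frac2\ve\Big(\log\frac2\ve+\Lambda\Big).
\]
Together with \eqref{eq_lowerH}, this proves \eqref{eq_iso}.
\end{proof}

\section{Asymptotics of stable configurations}\label{sec_asym}

We now prove the theorems stated in the introduction. The argument has four steps.
\begin{enumerate}
\item In Subsection \ref{sub_rate} we prove Theorem \ref{teo_rate}, by applying the translation estimate to a cell of largest diameter.
\item In Subsection \ref{sub_local} we use Theorem \ref{teo_rate} to reduce Theorems \ref{teo_main} and \ref{teo_free} to a local statement, Proposition \ref{prop_local}, in which $\Omega$ and $h$ no longer appear.
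\item In Subsection \ref{sub_shape} we estimate the shape of the cells, now keeping track of the dimension, and we bound the moment of inertia of a cell in terms of its conductance.
\item In Subsection \ref{sub_end} we bound the conductances by Theorem \ref{teo_iso} and prove Proposition \ref{prop_local}.
\end{enumerate}

\subsection{The optimal rate}\label{sub_rate}

\begin{proof}[Proof of Theorem \ref{teo_rate}]
In this proof $C'$ depends only on $n$, $\Omega$ and $h_+/h_-$. Let $V=V_i$ be a cell of largest diameter $R$, and put $a\ceq|V|^{1/n}\leq R$. Since $|V|\leq m_i/h_-$, it suffices to prove that $R\leq C'a$.

Place the origin at $y_i\in V$, and choose $p,q\in V$ with $p-q=Ru$ and $|u|=1$. By Lemma \ref{lem_first}, each cell contains its center, so $\delta\leq R$ a.e.\ on $\Omega$. Let $f$ be the test function for $(i,u)$ given by Lemma \ref{lem_second}. Then $\cJ_{\inte\Omega}(f)\leq(h_+/h_-)|V|$, and Lemma \ref{lem_translation}(ii) yields
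\begin{equation}\label{eq_besov}
\int_{\Omega\cap(\Omega-w)}|f(x+w)-f(x)|^2dx\leq C'|w|Ra^n\qquad\text{for }|w|\leq R.
\end{equation}

Let $B_0$ be a largest ball contained in $\Omega$, and put $s_k\ceq2^{-k}R$ for $k\geq0$. Let $\xi,\zeta_0,\zeta_1,\dots$ be independent random vectors, with $\xi$ uniform on $\frac14V$ and $\zeta_k$ uniform on $\frac{s_k}{2\diam\Omega}B_0$. Then $\zeta_k\in\frac12\Omega$, $|\zeta_k|\leq s_k/2$, and $\zeta_k$ has density at most $C's_k^{-n}$. For $z\in\{p,q\}$ put
\[
X^z\ceq\xi+\tfrac14z\in\tfrac12V\subset V,\qquad X_k^z\ceq X^z+\zeta_k\in\Omega .
\]
The density of $X_k^z$ is at most $C'\min(a^{-n},s_k^{-n})$. Conditionally on $(\xi,\zeta_{k+1})$, the increment $X_k^z-X_{k+1}^z$ lies in $B(0,s_k)$ and has density at most $C's_k^{-n}$. Hence \eqref{eq_besov} gives
\[
\E\,|f(X_k^z)-f(X_{k+1}^z)|^2\leq C'Rs_k\min\big(1,(a/s_k)^n\big).
\]
Since $n\geq2$, the square roots of the right-hand sides have sum at most $C'\sqrt{Ra}$. Moreover $\E f(X_k^z)\to\E f(X^z)$, because $f$ is bounded on $\Omega$ and continuous almost everywhere. Therefore
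\[
|\E f(X^z)-\E f(X_0^z)|\leq C'\sqrt{Ra}\qquad\text{for }z\in\{p,q\}.
\]
Next, $X_0^p=X_0^q+\frac R4u$, so \eqref{eq_besov} also gives
\[
\E\,|f(X_0^p)-f(X_0^q)|^2\leq C'R^2(a/R)^n\leq C'Ra .
\]
Finally, $f(x)=x\cdot u$ on $\inte V$, so $\E f(X^p)-\E f(X^q)=R/4$. We conclude that $R\leq C'\sqrt{Ra}$, that is, $R\leq C'a$.
\end{proof}

\subsection{Reduction to a local statement}\label{sub_local}

For a bounded cell $L_i$, let $g_i$, $\Sigma_i$ and $\lambda_i$ be the objects of Lemma \ref{lem_convex} for $V=L_i$. Given a large parameter $M$, we write $K_s\ceq(-sM,sM)^n$.

\begin{defi}\label{def_adm}
Let $1\leq\beta\leq2$. A sequence of Laguerre tessellations of $\R^n$, with parameters $M\to+\infty$, is \emph{$\beta$-admissible} if the following holds for some $R_0$ independent of $M$. All the centers lie in $B(0,R_0M)$, and every cell $L_i$ that meets $K_2$ satisfies:
\begin{itemize}
\item[(a)] $\diam L_i\leq R_0$ and $|L_i|\leq1$;
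\item[(b)] $y_i\in\frac12(g_i+L_i)$ and $\int_{L_i}|x-y_i|^2dx\leq2|L_i|\tr\Sigma_i$;
\item[(c)] for every unit vector $u$ there is a test function $f$ for $(i,u)$ with $\cJ_{K_2}(f)\leq\beta|L_i|$.
\end{itemize}
In addition, we require one of the following two conditions:
\begin{itemize}
\item[(d1)] every cell that meets $K_2$ has volume at least $1/2$;
\item[(d2)] the functions in (c) are constant outside $L_i$.
\end{itemize}
\end{defi}

We put
\[
I\ceq\{i:L_i\cap K_1\neq\emptyset\},\qquad\cD\ceq\frac1{|K_1|}\sum_{i\in I}|L_i|\tr\Sigma_i .
\]

\begin{prop}\label{prop_local}
If $n\geq n_0$, every $\beta$-admissible sequence satisfies
\[
\limsup_{M\to+\infty}\cD\leq(1+\ve_n)\,\beta\,\frac n{2\pi e}.
\]
\end{prop}

\begin{proof}[Proof of Theorems \ref{teo_main} and \ref{teo_free}, assuming Proposition \ref{prop_local}]
Let $\overline m$ be the largest weight, so that $\overline m=1/N$ in Theorem \ref{teo_main}. In both theorems $\overline m\to0$, and the error equals $\int\delta^2d\mu$. By Theorem \ref{teo_rate}, all the $V_i$ have diameter at most $C_0\overline m^{1/n}$.

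Fix $1<\beta\leq2$. Let $K$ be an open cube, and denote by $2K$ and $3K$ its concentric dilates. Assume that $3K\subset\inte\Omega$ and that $h_0\leq h\leq\beta h_0$ on $3K$ for some $h_0$. For large $N$, every $V_i$ that meets $2K$ lies in $3K$, and then $L_i=V_i$ by convexity. For such a cell,
\begin{equation}\label{eq_compare}
h_0|V_i|\leq m_i\leq\beta h_0|V_i|,\qquad\int_{V_i}|x-y_i|^2d\mu\leq\int_{V_i}|x-g_i|^2d\mu\leq\beta h_0|V_i|\tr\Sigma_i .
\end{equation}
The probability density $h/m_i$ on $V_i$ is at least $1/(2|V_i|)$, so its barycenter $y_i$ lies in $\frac12(g_i+V_i)$. By Lemma \ref{lem_second} there are test functions with $\cJ_{2K}(f)\leq m_i/h_0\leq\beta|V_i|$.

We move the center of $K$ to the origin and dilate by the factor $(h_0/\overline m)^{1/n}$, so that $K$ becomes $K_1$. Test functions are multiplied by the same factor, and then $\cJ$ scales like a volume. The resulting sequence is $\beta$-admissible. Condition (d1) holds for equal weights, and condition (d2) holds for local minimizers of $\cE$. Proposition \ref{prop_local} and \eqref{eq_compare} give
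\[
\limsup_{N\to+\infty}\overline m^{-\frac2n}\int_K\delta^2d\mu\leq(1+\ve_n)\beta^2\frac n{2\pi e}h_0^{1-\frac2n}|K|\leq(1+\ve_n)\beta^2\frac n{2\pi e}\int_Kh^{1-\frac2n}.
\]
Finitely many disjoint cubes of this kind cover $\Omega$ up to a set $E$ of arbitrarily small measure, and $\overline m^{-2/n}\int_E\delta^2d\mu\leq C_0^2\mu(E)$. Letting $\mu(E)\to0$ and then $\beta\to1$ proves the upper bounds in both theorems.

For the lower bound in Theorem \ref{teo_main}, Lemma \ref{lem_convex}(i) and the inequality $|V_i|\geq1/(N\max_{V_i}h)$ give
\[
N^{\frac2n}\int_{V_i}|x-y_i|^2d\mu\geq\frac n{2\pi e}\,|V_i|\,\big(\min_{V_i}h\big)\big(\max_{V_i}h\big)^{-\frac2n}.
\]
We sum over $i$ and use the uniform continuity of $h$. Global minimizers of $\cF_N$ exist and are stable, so the lower bound applies to $\min\cF_N$ as well. This gives the last assertion of Theorem \ref{teo_main}. The last assertion of Theorem \ref{teo_free} follows from the bound $V_{N,2}(\mu)\geq\frac n{2\pi e}N^{-2/n}$ on the unit cube, which is a consequence of Lemma \ref{lem_convex}(i) and Jensen's inequality.
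\end{proof}

\subsection{The shape of the cells}\label{sub_shape}

For the rest of the paper we fix a $\beta$-admissible sequence. We assume that $n$ is larger than a suitable absolute constant $n_0$. The symbols $o(\cdot)$ and $O(\cdot)$ refer to $M\to+\infty$, with $n$ and $R_0$ fixed. By (b), each cell that meets $K_2$ contains its center.

For $0<\tau\leq1/3$, let $w_\tau$ be a centered Gaussian vector with covariance $\tau\,\mathrm{Id}$, conditioned on the event $|w_\tau|^2\leq2n\tau$. This event has probability at least $1/2$. Hence the density of $w_\tau$ is at most $2\gamma_\tau$, where $\gamma_\tau$ is the Gaussian density.

\begin{lem}\label{lem_cell}
Let $V=L_i$ be a cell that meets $K_2$, let $R\geq\sqrt n$, and let $U$ be the open cube with center $y_i$ and side $6R$. Assume that $U\subset K_2$ and that every cell meeting $U$ has diameter at most $R$.
\begin{itemize}
\item[(i)] If $f$ is as in \textup{(c)} and $\overline f$ is its mean on $U$, then $\int_U|f-\overline f|^2dx\leq CnR^2|V|$.
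\item[(ii)] For $0<\tau\leq1/3$,
\[
\lambda_i\leq C\Big(n\tau+nR^2e^{-n\tau}+\frac1{|V|}\,\E\int_VA(x,w_\tau)\,dx\Big).
\]
\item[(iii)] If $R=n^3$ and $\lambda_i\geq1/(2\pi e)$, then $B(y_i,n^{-14})\subset V$.
\end{itemize}
\end{lem}
\begin{proof}
Let $e_1,\dots,e_n$ be the standard basis. By the tensorization of the variance on the cube $U$,
\[
\int_U|f-\overline f|^2dx\leq\sum_{k=1}^n\frac1{12R}\int_{-6R}^{6R}\int_{U_{se_k}}|f(x+se_k)-f(x)|^2dx\,ds .
\]
Since $\delta\leq R$ a.e.\ on $U$ and $\cJ_U(f)\leq2|V|$, item (i) follows from Lemma \ref{lem_translation}(ii).

Now let $u$ be a unit eigenvector of $\Sigma_i$ for $\lambda_i$, and let $f$ be the corresponding function in (c). Let $G$ be equal to $f-\overline f$ on $U$ and to $0$ elsewhere. On $V$ the function $G$ is affine, with variance $\lambda_i$. If $|w|\leq R$, then $V\subset U_w$. Lemmas \ref{lem_convex}(iii) and \ref{lem_translation}(i) therefore give
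\begin{equation}\label{eq_basic}
\frac{\sqrt{\lambda_i}}C\leq\frac1{|V|}\int_V|G|\leq|w|+\Big(\frac2{|V|}\int_VA(x,w)\,dx\Big)^{\frac12}+\frac1{|V|}\int_{V+w}|G| .
\end{equation}

To prove (ii), take $w=w_\tau$ and average. The average of the last term is at most $2|V|^{-1}\|G\|_{L^2}\|\gamma_\tau*\mathbf 1_V\|_{L^2}$. The Fourier transform of $\mathbf 1_V$ is bounded by $|V|$. The ball $\{4\pi^2|\xi|^2\leq n\}$ has volume at most $(e/2\pi)^{n/2}\leq e^{-n/3}$. Splitting the integral along this ball and using $|V|\leq1$, we obtain from Plancherel's theorem
\[
\|\gamma_\tau*\mathbf 1_V\|_{L^2}^2=\int e^{-4\pi^2\tau|\xi|^2}|\widehat{\mathbf 1_V}(\xi)|^2d\xi\leq e^{-\frac n3}|V|^2+e^{-n\tau}|V|\leq2e^{-n\tau}|V| .
\]
By (i), the average of the last term in \eqref{eq_basic} is thus at most $C(nR^2e^{-n\tau})^{1/2}$. This proves (ii).

To prove (iii), suppose that $V$ has width $\omega\leq n^{-12}$ in the direction of a unit vector $v$. The sets $V+k\omega v$, $1\leq k\leq n^8$, have disjoint interiors. By (i), $\int G^2\leq Cn^7|V|$. Hence there is $w$ with $|w|\leq n^{-4}$ and $\int_{V+w}G^2\leq C|V|/n$. For this $w$ we have $A(x,w)\leq3R|w|\leq3/n$ on $V$. Then \eqref{eq_basic} gives $\lambda_i\leq C/n$, which is a contradiction for large $n$. So the minimal width of $V$ exceeds $n^{-12}$, and $B(g_i,2n^{-14})\subset V$ by Lemma \ref{lem_convex}(ii). We conclude by (b).
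\end{proof}

\begin{lem}\label{lem_apriori}
For large $M$, every cell that meets $K_{3/2}$ has diameter at most $n^3$, and
\begin{equation}\label{eq_lambda}
\frac1{|K_1|}\sum_{i\in I}|L_i|\lambda_i\leq C\log n .
\end{equation}
\end{lem}
\begin{proof}
For $s\leq2$, let $R(s)$ be the maximum of $n^3$ and of the diameters of the cells that meet $K_s$. Then $R(s)\leq\max(n^3,R_0)$. Fix $s<s'\leq2$. For large $M$, Lemma \ref{lem_cell} applies with $R=R(s')$ to every cell $L_i$ that meets $K_s$. We take $\tau=1/3$, so that $A(x,w_\tau)\leq3\sqrt nR$. By Lemma \ref{lem_convex}(ii),
\[
(\diam L_i)^2\leq Cn^2\big(\sqrt nR+nR^2e^{-\frac n3}\big)\leq C\big(n^{-\frac12}+n^3e^{-\frac n3}\big)R^2\leq\frac{R^2}4 .
\]
Hence $R(s)\leq\max(n^3,R(s')/2)$. After a number of steps that depends only on $R_0$, we get $R(3/2)=n^3$.

We now apply Lemma \ref{lem_cell}(ii) to the cells of $I$, with $R=n^3$ and $\tau=7n^{-1}\log n$. These cells lie in the cube $K'\ceq K_1+[-R,R]^n$, and $A\geq0$. Therefore
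\[
\sum_{i\in I}|L_i|\lambda_i\leq C|K'|\log n+C\,\E\int_{K'}A(x,w_\tau)\,dx .
\]
Writing $\chi(x)\ceq T(x)-x$, we have $A(x,w)=|w|^2+w\cdot(\chi(x+w)-\chi(x))$. Since $|\chi|\leq R$ on $K_{3/2}$, the last integral equals $|w_\tau|^2|K'|+O(M^{n-1})$. As $|w_\tau|^2\leq14\log n$, this proves \eqref{eq_lambda}.
\end{proof}

From now on $M$ is large, and we put
\[
R\ceq n^3,\qquad r\ceq n^{-14},\qquad I^*\ceq\Big\{i\in I:\lambda_i\geq\frac1{2\pi e}\Big\}.
\]
Let $i\in I^*$. By Lemma \ref{lem_cell}(iii), $B(y_i,r)\subset L_i$. Hence $r\leq|y_i-y_j|\leq2R$ for every neighbour $L_j$ of $L_i$. By Lemma \ref{lem_convex}(iv), $c_i\geq n/(2R^2)\geq n^{-6}$. We define
\[
t_i\ceq\frac1{c_i}\quad\text{for }i\in I^*,\qquad t_i\ceq\frac1{2\pi e}\quad\text{for }i\in I\setminus I^*,
\]
so that $t_i\leq n^6$ for every $i\in I$.

\begin{lem}\label{lem_inertia}
For every $i\in I$,
\[
\sqrt{\tr\Sigma_i}\leq\Big(1+\frac1n\Big)\sqrt{\beta nt_i}+C\sqrt{\lambda_i}\,(\log n)^{\frac32}.
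\]
\end{lem}
\begin{proof}
For $i\notin I^*$ this follows from $\tr\Sigma_i\leq n\lambda_i$. Let $i\in I^*$, and put
\[
V\ceq L_i,\qquad\rho\ceq\sqrt{\tr\Sigma_i}-C_1\sqrt{\lambda_i}\,(\log n)^{\frac32}.
\]
Since $\lambda_i\geq1/(2\pi e)$, it suffices to show that $\rho-2\leq(1+1/n)\sqrt{\beta n/c_i}$. We may assume that $\rho>2$.

Let $\Phi\colon\R^n\to\R^n$ be the map whose components are the functions in (c) for $u=e_1,\dots,e_n$. Then $\Phi(x)=x$ on $V$, and $\Phi$ equals a constant vector $p_j$ on each other cell $L_j$. Summing the inequalities in (c), we get
\begin{equation}\label{eq_trace}
\sum_{j\neq i}\int_{F_{ij}}\frac{|x-p_j|^2}{|y_i-y_j|}\,d\haus\leq\beta n|V| .
\end{equation}

We claim that there is a set $\mathcal P$ of at most $n^{10}$ points such that $\dist(p_j,\mathcal P)\leq1$ for every neighbour $L_j$ of $V$. Under (d2) one point is enough. Assume (d1). The neighbours lie in the cube $U$ of Lemma \ref{lem_cell}. If $\overline p$ is the mean of $\Phi$ on $U$, item (i) of that lemma gives
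\[
\frac12\sum_{\text{neighbours}}|p_j-\overline p|^2\leq\int_U|\Phi-\overline p|^2dx\leq Cn^8 .
\]
So at most $Cn^8$ neighbours satisfy $|p_j-\overline p|>1$. These points $p_j$, together with $\overline p$, form the required set.

Next we show that the part of $\partial V$ near $\mathcal P$ carries almost no conductance. Let $p\in\mathcal P$, and suppose that there is a point $x_0\in\partial V\cap B(p,\rho-1)$. The convex body $V\cap B(p,\rho)$ contains $x_0+\frac1R(V-x_0)$, and hence a ball of radius $r/R$. By Lemma \ref{lem_convex}(iv) and (v),
\[
\haus\big(\partial V\cap B(p,\rho-1)\big)\leq\frac{nR}r\,|V\cap B(p,\rho)|\leq n^{-42}|V| .
\]
Since $|y_i-y_j|\geq r$, the part of $\partial V$ that lies in $\bigcup_{p\in\mathcal P}B(p,\rho-1)$ contributes to $c_i$ at most $n^{10}n^{14}n^{-42}\leq n^{-2}c_i$. On the rest of each facet $F_{ij}$ we have $|x-p_j|\geq\rho-2$. Thus \eqref{eq_trace} gives
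\[
(\rho-2)^2(1-n^{-2})\,c_i\leq\beta n,
\]
which proves the lemma.
\end{proof}

\subsection{Proof of the local statement}\label{sub_end}

We fix
\[
\eta\ceq n^{-\frac12},\qquad\ve\ceq C_2\,n^{-\frac14}\sqrt{\log n},
\]
where $C_2\geq1$ is an absolute constant chosen in the next proof. We take $n_0$ so large that $\ve\leq1/10$.

\begin{lem}\label{lem_conductance}
For large $M$,
\[
\frac1{|K_1|}\sum_{i\in I}|L_i|\,t_i\leq\frac{1+C\ve}{2\pi e}+\frac{C\ve}n\,\cD .
\]
\end{lem}
\begin{proof}
For $t>0$ put
\[
S_t\ceq\{i\in I:t_i\geq t\},\qquad\theta(t)\ceq\frac1{|K_1|}\sum_{i\in S_t}|L_i|,
\]
and let $t_*\ceq(1+4\ve)/(2\pi e)$. We claim that, for large $M$,
\begin{equation}\label{eq_tail}
\theta(t)\leq n^{-7}+\frac{C\eta(\cD+1)}{n\ve t}\qquad\text{for every }t\in[t_*,n^6].
\end{equation}
Fix such a $t$ and assume that $\theta\ceq\theta(t)>n^{-7}$. We have $S_t\subset I^*$. We apply Theorem \ref{teo_iso} with $S=S_t$ and $\alpha\ceq1/((1-\ve)t)$. Since $(1+4\ve)(1-\ve)\geq e^{2\ve}$, the left-hand side of \eqref{eq_iso} is at least $n\ve$. To estimate the right-hand side we use that $\int Z^\eta dx\geq\theta|K_1|$.

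We first check that the complement of $K_1$ is negligible. Let $i\in I^*$ and $x\notin L_i$. The segment $[y_i,x]$ leaves $L_i$ at a point of some facet $F_{ij}$, at distance at most $R$ from $y_i$. The affine function $\ell_j-\ell_i$ vanishes at that point and is at most $-r^2$ at $y_i$. Therefore
\[
D_i(x)\geq r^2\Big(\frac{|x-y_i|}R-1\Big),
\]
and this also holds trivially for $x\in L_i$. The centers $y_i$, $i\in I^*$, are $r$-separated and lie within distance $R$ of $K_1$, and $\alpha\geq n^{-6}$. Hence $Z(x)\leq C'e^{-\dist(x,K_1)/C'}$, with $C'$ depending only on $n$. Moreover, $\delta\leq R_0$ on $K_2$, and $\delta(x)\leq|x|+R_0M$ everywhere. It follows that, uniformly in $t$,
\begin{equation}\label{eq_outside}
\int_{\R^n\setminus K_1}\big(Z^{\frac\eta2}+Z^\eta\delta^2\big)\,dx=o(|K_1|).
\end{equation}

By Jensen's inequality and \eqref{eq_outside},
\[
\int\nu\log^+\frac1Z\,dx\leq\frac2\eta\log\Big(1+\frac1{\theta|K_1|}\int_{\{Z\leq1\}}Z^{\frac\eta2}dx\Big)\leq\frac2\eta\log\Big(1+\frac2\theta\Big)\leq C\sqrt n\log n .
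\]
The second term on the right-hand side of \eqref{eq_iso} is thus at most $C\sqrt n\log n/\ve=Cn\ve/C_2^2$, with $C$ independent of $C_2$. We choose $C_2$ so that this is at most $n\ve/2$.

For the first term we use the elementary inequality $Z^\eta\leq2+2^{1-1/\eta}Z$. By (b), $\int_{K_1}\delta^2dx\leq2\cD|K_1|$. By Lemma \ref{lem_minkowski}, $\int Z\,dx\leq2|K_1|/\ve$. Also $\delta\leq R$ on $K_1$. Together with \eqref{eq_outside}, this gives
\[
\int Z^\eta\delta^2dx\leq\Big(4\cD+\frac{2^{2-\sqrt n}R^2}\ve+o(1)\Big)|K_1|\leq4(\cD+1)|K_1| .
\]
Thus \eqref{eq_iso} yields $n\ve/2\leq\eta\alpha(\cD+1)/\theta$, which proves \eqref{eq_tail}.

Finally, $\theta\leq1+o(1)$ and $\eta\log n/\ve\leq\ve$. Integrating \eqref{eq_tail}, we obtain
\[
\frac1{|K_1|}\sum_{i\in I}|L_i|\,t_i=\int_0^{n^6}\theta(t)\,dt\leq(1+o(1))\,t_*+\frac1n+\frac{C\ve}n(\cD+1),
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_local}]
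We square the inequality of Lemma \ref{lem_inertia}, using $(a+b)^2\leq(1+\ve)a^2+2b^2/\ve$. We then multiply by $|L_i|/|K_1|$ and sum over $i\in I$. By Lemma \ref{lem_conductance} and \eqref{eq_lambda}, for large $M$,
\[
\cD\leq(1+C\ve)\,\beta\,\frac n{2\pi e}+C\ve\,\cD+\frac{C(\log n)^4}\ve .
\]
For $n\geq n_0$ we have $(\log n)^4\leq n\ve^2$ and $C\ve\leq1/2$. Absorbing the term $C\ve\,\cD$ into the left-hand side, we conclude that
\[
\cD\leq(1+C\ve)\,\beta\,\frac n{2\pi e}.
\]
This is the assertion, with $\ve_n=C\ve$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aha98} F.~Aurenhammer, F.~Hoffmann and B.~Aronov, Minkowski-type theorems and least-squares clustering, \emph{Algorithmica} 20 (1998), 61--76.

\bibitem{a25} A.~D.~Ayd{\i}n, Asymptotics of the quantization problem on metric measure spaces, \emph{Math. Ann.} 394 (2026), Paper No.~48.

\bibitem{ai26} A.~D.~Ayd{\i}n and M.~Iacobelli, Local crystallization in three-dimensional quantization, arXiv:2610.28547 (2026).

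\bibitem{bgvv14} S.~Brazitikos, A.~Giannopoulos, P.~Valettas and B.-H.~Vritsiou, \emph{Geometry of isotropic convex bodies}, Math. Surveys Monogr. 196, Amer. Math. Soc., 2014.

\bibitem{bw82} J.~A.~Bucklew and G.~L.~Wise, Multidimensional asymptotic quantization theory with $r$th power distortion measures, \emph{IEEE Trans. Inform. Theory} 28 (1982), 239--247.

\bibitem{cgi15} E.~Caglioti, F.~Golse and M.~Iacobelli, A gradient flow approach to quantization of measures, \emph{Math. Models Methods Appl. Sci.} 25 (2015), 1845--1885.

\bibitem{cgi18} E.~Caglioti, F.~Golse and M.~Iacobelli, Quantization of probability distributions and gradient flows in space dimension 2, \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 35 (2018), 1531--1555.

\bibitem{dgkl19} F.~de Gournay, J.~Kahn and L.~Lebrat, Differentiation and regularity of semi-discrete optimal transport with respect to the parameters of the discrete measure, \emph{Numer. Math.} 141 (2019), 429--453.

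\bibitem{dct91} A.~Dembo, T.~M.~Cover and J.~A.~Thomas, Information theoretic inequalities, \emph{IEEE Trans. Inform. Theory} 37 (1991), 1501--1518.

\bibitem{dss13} S.~Dereich, M.~Scheutzow and R.~Schottstedt, Constructive quantization: approximation by empirical measures, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 49 (2013), 1183--1203.

\bibitem{dmi26} M.~Di Marco and M.~Iacobelli, Quantization of measures in Carnot groups, arXiv:2606.09373 (2026).

\bibitem{dfg99} Q.~Du, V.~Faber and M.~Gunzburger, Centroidal Voronoi tessellations: applications and algorithms, \emph{SIAM Rev.} 41 (1999), 637--676.

\bibitem{egh00} R.~Eymard, T.~Gallou\"et and R.~Herbin, Finite volume methods, in \emph{Handbook of numerical analysis, Vol.~VII}, North-Holland, 2000, 713--1020.

\bibitem{gl00} S.~Graf and H.~Luschgy, \emph{Foundations of quantization for probability distributions}, Lecture Notes in Math. 1730, Springer, 2000.

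\bibitem{gm83} M.~Gromov and V.~D.~Milman, A topological application of the isoperimetric inequality, \emph{Amer. J. Math.} 105 (1983), 843--854.

\bibitem{g04} P.~M.~Gruber, Optimum quantization and its applications, \emph{Adv. Math.} 186 (2004), 456--497.

\bibitem{i16} M.~Iacobelli, Asymptotic quantization for probability measures on Riemannian manifolds, \emph{ESAIM Control Optim. Calc. Var.} 22 (2016), 770--785.

\bibitem{kls95} R.~Kannan, L.~Lov\'asz and M.~Simonovits, Isoperimetric problems for convex bodies and a localization lemma, \emph{Discrete Comput. Geom.} 13 (1995), 541--559.

\bibitem{k23} B.~Klartag, Logarithmic bounds for isoperimetry and slices of convex sets, \emph{Ars Inven. Anal.} (2023), Paper No.~4.

\bibitem{l82} S.~P.~Lloyd, Least squares quantization in PCM, \emph{IEEE Trans. Inform. Theory} 28 (1982), 129--137.

\bibitem{mss21} Q.~M\'erigot, F.~Santambrogio and C.~Sarrazin, Non-asymptotic convergence bounds for Wasserstein approximation using point clouds, \emph{Advances in Neural Information Processing Systems} 34 (2021).

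\bibitem{pcp24} L.~Portales, E.~Cazelles and E.~Pauwels, On the sequential convergence of Lloyd's algorithms, arXiv:2405.20744 (2024).

\bibitem{q24} F.~Quattrocchi, Asymptotics for optimal empirical quantization of measures, arXiv:2408.12924 (2024).

\bibitem{r98} K.~Rose, Deterministic annealing for clustering, compression, classification, regression, and related optimization problems, \emph{Proc. IEEE} 86 (1998), 2210--2239.

\bibitem{s15} F.~Santambrogio, \emph{Optimal transport for applied mathematicians}, Birkh\"auser, 2015.

\bibitem{sch14} R.~Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{s59} A.~J.~Stam, Some inequalities satisfied by the quantities of information of Fisher and Shannon, \emph{Information and Control} 2 (1959), 101--112.

\bibitem{z82} P.~L.~Zador, Asymptotic quantization error of continuous signals and the quantization dimension, \emph{IEEE Trans. Inform. Theory} 28 (1982), 139--149.

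\end{thebibliography}

\end{document}
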